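\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\LL}{\mathbf L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[External and symmetric products in arbitrary characteristic]{Cohomology representations of external and symmetric products in arbitrary characteristic}
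\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim and Sch\"urmann computed the generating series for the characters of the cohomology of external products, for coefficients over a field of characteristic zero. We remove the assumption on the characteristic, for topological, constructible, coherent and \'etale coefficients. The formula keeps its exponential shape, but the Adams operations acquire explicit correction terms. We also show that strict polynomial functors act exactly on perverse sheaves. This yields a closed formula, modulo every prime, for the intersection Betti numbers of the symmetric products of any pure-dimensional complex quasi-projective variety, and it determines their integral intersection cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bK$ be a field of characteristic $\ell\ge0$. We study pairs $(X,\cM)$, consisting of a space and a coefficient, of the following kinds:
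\begin{enumerate}
\item[(a)] $X$ is a locally compact Hausdorff space, and $\cM$ is a bounded complex of sheaves of $\bK$-vector spaces with $\dim H^*_c(X,\cM)<\infty$ (here only compact supports are used);
\item[(b)] $X$ is a complex quasi-projective variety, and $\cM\in D^b_c(X;\bK)$;
\item[(c)] $X$ is a projective variety over $\bK$, and $\cM\in D^b_{coh}(X)$;
\item[(d)] $\bK$ is finite, $X$ is a quasi-projective variety over an algebraically closed field of characteristic $\neq\ell$, and $\cM\in D^b_c(X_{\text{\'et}};\bK)$.
\end{enumerate}
We write $\pi:X^n\to X^{(n)}=X^n/\Sigma_n$ for the map to the symmetric product, $H^*_{(c)}$ for cohomology with closed or compact supports, and
$$b^k_{(c)}(X,\cM):=\dim H^k_{(c)}(X,\cM),\qquad P_{(c)}(X,\cM)(z):=\sum_k b^k_{(c)}(X,\cM)\,(-z)^k.$$

\subsection{Generating series formulae}\label{gs}
For $\ell=0$, the main theorem of Maxim and Sch\"urmann \cite[Thm.~1.1]{MS} states that, in the cases (a)--(c),
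\begin{equation}\label{old}
\sum_{n\ge0} tr_{\Sigma_n}\big(H^*_{(c)}(X^n,\cM^{\boxtimes n})\big)\, t^n=\exp\Big(\sum_{r\ge1}p_r\, P_{(c)}(X,\cM)(z^r)\,\frac{t^r}{r}\Big).
\end{equation}
The characters are viewed, via the Frobenius map, as symmetric functions in variables $x_i$, and $p_r=\sum_ix_i^r$. Formula \eqref{old} contains Macdonald's formula \cite{Mac} for the Betti numbers of $X^{(n)}$, and its analogue for intersection cohomology \cite{MSS}. These consequences are obtained by applying the projector $\frac1{n!}\Nm$, where $\Nm:=\sum_{\sigma\in\Sigma_n}\sigma$.

For $0<\ell\le n$ there is no such projector, and Brauer characters do not see the variables $p_r$ with $\ell\mid r$. We therefore replace representations of $\Sigma_n$ by the category $\cP_n$ of strict polynomial functors of degree $n$ \cite{FS}; the two are equivalent for $\ell=0$. Every $F\in\cP_n$ gives a coefficient $F_X(\cM)$ on $X^{(n)}$ (Definition \ref{ext}), and the $n$-th tensor power gives $\pi_*\cM^{\boxtimes n}$. We are mainly interested in the divided, symmetric and exterior powers $\Gamma^n$, $\Sym^n$, $\Lambda^n$, and in
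$$Q^n(U):=\mathrm{Im}\big(\Nm:U^{\otimes n}\to U^{\otimes n}\big).$$
For instance, $\Gamma^n_X(\bK_X)=\bK_{X^{(n)}}$ and $\Gamma^n_X(\mathcal O_X)=\mathcal O_{X^{(n)}}$, whereas $Q^n$ and $\Lambda^n$ will produce intersection complexes.

For $U=\bK^N$, the cohomology of $F(U\otimes-)_X(\cM)$ is a polynomial representation of $GL(U)$. Letting $N\to\infty$, its graded character becomes a symmetric function
$$\ch(F;X,\cM):=\sum_k \mathrm{char}_{GL(U)}\,H^k_{(c)}\big(X^{(n)},F(U\otimes-)_X(\cM)\big)\,(-z)^k\ \in\ \bQ[p_r,\,r\ge1][z^{\pm1}].$$
Setting all $p_r=1$ gives $P_{(c)}(X^{(n)},F_X(\cM))$. For $F=Q^n$, $\Gamma^n$ or $\Sym^n$, the weight space of weight $(1,\dots,1)$ is the $\Sigma_n$-representation $H^*_{(c)}(X^n,\cM^{\boxtimes n})$. If $\ell=0$, these three functors coincide, and by Schur--Weyl duality $\ch(F;X,\cM)$ is the coefficient of $t^n$ on the left of \eqref{old}.

Now let $\ell>0$. Consider sequences $J=(\epsilon_1,i_1,\dots,\epsilon_s,i_s)$ with $s\ge1$, $\epsilon_j\in\{0,1\}$ and integers $i_j\ge1$, and put $d_j=2i_j(\ell-1)+\epsilon_j$. For $m\ge0$, call $J$ \emph{$m$-admissible} if
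$$i_j\ge \ell\, i_{j+1}+\epsilon_{j+1}\quad(1\le j<s),\qquad 2i_1<m+d_2+\dots+d_s.$$
There are finitely many such sequences for given $m$ and $s$, and none if $m\le2$. Set
$$g_m(z,t):=(-z)^m\,t+\sum_{J\ m\text{-admissible}}(-z)^{m+d_1+\dots+d_s}\,t^{\ell^s}.$$
For $E\in\{Q,\Gamma,\Sym,\Lambda\}$ and $k\in\bZ$, we define $\theta^E_k(z,t)=\sum_{s\ge0}\theta^E_{k,s}(z)\,t^{\ell^s}$ as follows. For $k\ge0$,
\begin{equation}\label{theta}
\begin{gathered}
\theta^\Gamma_k=g_k(z,t),\qquad \theta^\Lambda_k=g_{k+1}(z,t/z),\qquad \theta^{\Sym}_k=g_{k+2}(z,t/z^2),\\
\theta^Q_0=t-t^\ell,\qquad \theta^Q_k=g_k(z,t)+g_{k+1}(z,t^\ell)\quad(k\ge1).
\end{gathered}
\end{equation}
Further, $\theta^E_{-k}(z,t):=\theta^{E^\#}_k(z^{-1},t)$, where $\#$ exchanges $\Gamma$ and $\Sym$, and fixes $Q$ and $\Lambda$. The corrected Adams operations are
$$\Psi^E_r(X,\cM):=\sum_k b^k_{(c)}(X,\cM)\sum_{s\ge0,\ \ell^s\mid r}\ell^s\,\theta^E_{k,s}\big(z^{r/\ell^s}\big)\ \in\ \bZ[z^{\pm1}].$$
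Put $\varepsilon=-1$ if $E=\Lambda$, and $\varepsilon=1$ otherwise. Our first main result is:

\begin{thm}\label{main}
Let $\ell>0$, let $(X,\cM)$ be as in any of the cases (a)--(d), and let $E\in\{Q,\Gamma,\Sym,\Lambda\}$. Then
\begin{equation}\label{new}
\sum_{n\ge0}\ch(E^n;X,\cM)\,(\varepsilon t)^n=\exp\Big(\sum_{r\ge1}p_r\,\Psi^E_r(X,\cM)\,\frac{t^r}{r}\Big).
\end{equation}
\end{thm}

If $\ell\nmid r$, then $\Psi^E_r(X,\cM)=\varepsilon P_{(c)}(X,\cM)(z^r)$. So for $E\neq\Lambda$, formula \eqref{new} has the same terms as \eqref{old} at all $r$ prime to $\ell$.

\subsection{Twisting and intersection cohomology}\label{twist}
From now on $R$ denotes either $\bK$ or $\bZ$; integer coefficients are used in case (b) only. A perverse sheaf over $\bZ$ is \emph{torsion-free} if every nonzero integer acts on it by a monomorphism. Let $V$ be a representation of $\Sigma_n$ on a finitely generated free $R$-module. The associated Schur functor is
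$$S_V(U):=\mathrm{Im}\big(\Nm:V\otimes U^{\otimes n}\to V\otimes U^{\otimes n}\big).$$
We write $\LL F$ for the derived functor of $F\in\cP_n$, recalled in Section \ref{poly}.

Put $V_\nu:=\Ind_{\Sigma_\nu}^{\Sigma_n}\bK$ for a Young subgroup $\Sigma_\nu$. By a \emph{Young module} we mean a direct summand $V$ of a finite sum of modules $V_\nu$. By \cite{Ja}, in the Grothendieck group with respect to direct sums one has $[V]=\sum_{\nu\vdash n}c_\nu[V_\nu]$ for unique integers $c_\nu$. Let $\chi(V)$ be the same combination of ordinary permutation characters. For a cycle type $\lambda$ with $k_r$ cycles of length $r$, let $\chi_\lambda(V)$ be its value on $\lambda$, and put $p_\lambda=\prod_rp_r^{k_r}$ and $z_\lambda=\prod_rr^{k_r}k_r!$. The second main result extends \cite[Thm.~1.2]{MS}.

\begin{thm}\label{tw}
\begin{enumerate}
\item In the cases (b) and (d), let $\cM$ be perverse, and torsion-free if $R=\bZ$. For every $V$, the image of $\Nm$ on the perverse sheaf $V\otimes\pi_*\cM^{\boxtimes n}$ is $S_V(\cM):=(S_V)_X(\cM)$, and
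$$R\Gamma_{(c)}\big(X^{(n)},S_V(\cM)\big)\simeq\LL S_V\big(R\Gamma_{(c)}(X,\cM)\big).$$
\item Let $\ell>0$ and let $V$ be a Young module. In all cases (a)--(d),
$$\ch(S_V;X,\cM)=\sum_{\lambda\vdash n}\frac{p_\lambda}{z_\lambda}\,\chi_\lambda(V)\prod_{r\ge1}\Psi^Q_r(X,\cM)^{k_r}.$$
\end{enumerate}
\end{thm}

Let $X$ be a variety as in (b) or (d), of pure dimension $d\ge1$ and with arbitrary singularities. We normalize the middle perversity intersection complex $IC_X$ to be perverse, so that $IH^i_{(c)}(X)=H^{i-d}_{(c)}(X,IC_X)$. Let $\Omega\subset X^{(n)}$ be the open set of sums of $n$ distinct smooth points. The representation $V$ defines a local system on $\Omega$, with intersection complex $IC_{X^{(n)}}(V)$.

\begin{thm}\label{ih}
For $R=\bK$ or $\bZ$ and every $V$, we have $IC_{X^{(n)}}(V)\cong S_{V\otimes\sgn^d}(IC_X)$. Moreover:
\begin{enumerate}
\item If $\ell>0$, then, with $E=Q$ for even $d$ and $E=\Lambda$ for odd $d$,
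\begin{equation}\label{ihf}
\sum_{n,i}\dim IH^i_{(c)}(X^{(n)};\bK)\,(-z)^i\,t^n=\exp\Big(\sum_{r\ge1}\Psi^E_r(X,IC_X)\,\frac{(z^dt)^r}{r}\Big).
\end{equation}
\item If $R=\bZ$ and $C=R\Gamma_{(c)}(X,IC_X)$, then
$$R\Gamma_{(c)}\big(X^{(n)},IC_{X^{(n)}}\big)\simeq\begin{cases}\LL\Sym^n(C)&\text{for even }d,\\ \LL\Lambda^n(C)&\text{for odd }d.\end{cases}$$
\item For every subgroup $G\subset\Sigma_n$, the groups $IH^*_{(c)}(X^n/G;R)$ depend only on $G\subset \Sigma_n$, on $d$, and on the graded $R$-module $IH^*_{(c)}(X;R)$.
\end{enumerate}
\end{thm}

For general $V$, Theorem \ref{tw}(1) computes the cohomology by an explicit finite complex, but we do not obtain a closed formula. We show in Section \ref{ex} that no formula in terms of the Brauer character of $V$ exists, and that the general problem contains the calculation of the cohomology of all finite groups.

\subsection{An abstract K\"unneth formula}
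The results above are deduced from the following statement about all polynomial functors.

\begin{thm}\label{abs}
Let $R=\bK$ or $\bZ$.
\begin{enumerate}
\item In the cases (a)--(d) there is an isomorphism, natural in $F\in\cP_n$,
$$\LL F\big(R\Gamma_{(c)}(X,\cM)\big)\simeq R\Gamma_{(c)}\big(X^{(n)},F_X(\cM)\big).$$
\item In the cases (b) and (d), let $\cM$ be perverse, and torsion-free if $R=\bZ$. Then the same is true of every $F_X(\cM)$, and $F\mapsto F_X(\cM)$ is an exact functor from $\cP_n$ to perverse sheaves on $X^{(n)}$.
\end{enumerate}
\end{thm}

The idea of the proof is to use Steinberg's tensor product theorem in place of the semisimplicity of $\bQ[\Sigma_n]$.

Let us indicate what is due to others. The complex $\Gamma^n_X(\cM)$, and its construction by cosimplicial simplicial objects, are due to Deligne \cite[\S5.5]{De}. His symmetric K\"unneth formula is Theorem \ref{abs}(1) for $F=\Gamma^n$, in case (c) and, with compact supports, in case (d). Part (1) should be regarded as an extension of that formula. For the ordinary homology of symmetric products, the counterpart of Theorem \ref{ih}(3) is due to Dold \cite{Do}. The explicit calculation is due to Nakaoka \cite{Na} and Milgram \cite{Mi}, following Cartan \cite{Ca}; it is the source of the series $g_m$.

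Kapranov and Schechtman \cite{KaS} related intersection complexes on $\bC^{(n)}$, in characteristic zero, to Nichols algebras. This suggested the role of $Q$ and $\Lambda$, which are the Nichols algebras of the braidings $\pm\mathrm{flip}$. Braden and Mautner \cite{BM} described the perverse sheaves on $(\bC^2)^{(n)}$, for the natural stratification and over any field, as modules over an algebra which has the Schur algebra as a quotient. For $X=\bC^2$ their work thus gives an exact functor from $\cP_n$ to perverse sheaves. To our knowledge, Theorem \ref{abs}(2) and the resulting calculations of modular and integral intersection cohomology are new. The mixed Hodge version of \eqref{old} concerns rational coefficients, and we do not treat it.

\section{Abstract K\"unneth formula and exactness}

In this section we construct $F_X(\cM)$ and prove Theorem \ref{abs}.

\subsection{Polynomial functors and their derived functors}\label{poly}
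For a flat $R$-module $A$, put $\Gamma^n(A)=(A^{\otimes n})^{\Sigma_n}$. An object $F$ of $\cP_n$ is an $R$-linear functor, with finitely generated free values, on the category whose objects are the modules $U=R^N$ and whose morphisms are $\Gamma^n\Hom(U,U')$. Exactness in $\cP_n$ is tested on values. We extend $F$ to flat modules by filtered colimits; then $F(A)$ is flat, and exact in $F$. There is a decomposition by multidegree
$$F(A_1\oplus\dots\oplus A_r)=\bigoplus_{\nu_1+\dots+\nu_r=n}F_\nu(A_1,\dots,A_r),$$
and $F_\nu(A_1,\dots,A_r)=0$ if $A_i=0$ for some $i$ with $\nu_i>0$. The dual of $F$ is $F^\#(U)=F(U^\vee)^\vee$. For $\Gamma$, $\Sym$, $\Lambda$ and, over a field, $Q$, this agrees with the notation of Section \ref{gs}.

Let $C$ be a bounded below complex of flat modules. Place $C^{-a}$ in bidegree $(a,0)$ and $C^b$ in bidegree $(0,b)$, for $a,b\ge0$, and zero elsewhere. This is a double complex, homological in $a$ and cohomological in $b$, with total complex $C$. The Dold--Kan correspondence in both directions turns it into a cosimplicial simplicial module $K(C)$. With $\mathrm N$ denoting normalization in both directions, set
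$$\LL F(C):=\Tot\,\mathrm N\,F(K(C)).$$
For $C$ in degrees $\le0$ this is the derived functor of Dold and Puppe \cite{DP}, and we write $L_jF(C)=H^{-j}\LL F(C)$. If $C$ lies in degrees $[-a_0,b_0]$, with $a_0\ge0$ and $0\le b_0\le\infty$, then $\mathrm NF(K(C))$ vanishes unless $a\le na_0$ and $b\le nb_0$ \cite[\S4]{DP}. In particular, the total complex involves only finite sums.

The complex $\LL F(C)$ is exact in $F$. For $C$ bounded and finitely generated free, $\LL F(C^\vee)\cong\LL F^\#(C)^\vee$. We will also use the Eilenberg--Zilber theorem \cite[\S2]{DP}: the shuffle map and its dual connect $\Tot\mathrm N(\bigotimes_jA_j)$ with $\bigotimes_j\Tot\mathrm N(A_j)$ by quasi-isomorphisms. These maps commute with permutations of the factors. They are given by universal formulae, so they apply to external products of sheaves and commute with cross products of sections.

\begin{lem}\label{qis}
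The functor $\LL F$ preserves quasi-isomorphisms, and hence so do its direct summands $\LL F_\nu$.
\end{lem}

\begin{proof}
A complex of flat $\bZ$-modules is acyclic if and only if it becomes so over every prime field, and $\LL F$ commutes with these base changes. So we may assume that $R$ is a field. Write $C=H\oplus C'\oplus C''$, where $H$ has zero differential, $C'$ is contractible and lies in degrees $\le0$, and $C''$ is contractible and lies in degrees $\ge0$. The map $K(H)\to K(H\oplus C')$ is a simplicial homotopy equivalence in each cosimplicial degree. The map $K(H\oplus C')\to K(C)$ is a cosimplicial homotopy equivalence in each simplicial degree. Any functor preserves these properties. So $\LL F$ takes the inclusion $H\to C$, and therefore also the projection $C\to H$, to a quasi-isomorphism. Finally, if $C_1\to C_2$ is a quasi-isomorphism, then the composite $H_1\to C_1\to C_2\to H_2$ is an isomorphism.
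\end{proof}

Let $I^{(s)}:A\mapsto A^{(s)}$ be the $s$-th Frobenius twist, that is, extension of scalars along the $s$-th power of the Frobenius of $\bK$. It is exact and additive, of degree $\ell^s$. A \emph{twisted tensor power} is a functor $I^{(s_1)}\otimes\dots\otimes I^{(s_r)}$. If $R$ has characteristic zero, only $s_j=0$ is allowed, and $\ell^0$ means $1$.

\begin{lem}\label{dev}
Let $R=\bK$, let $(Z^i)_{i\in\bZ}$ be a cohomological $\delta$-functor from $\cP_n$ to an abelian category, and let $a\in\bZ$.
\begin{enumerate}
\item If $Z^i=0$ for $i\ll0$, and $Z^i(T)=0$ for all $i<a$ and all twisted tensor powers $T\in\cP_n$, then $Z^i=0$ for $i<a$.
\item The same holds with $i\gg0$ and $i>a$ in place of $i\ll0$ and $i<a$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that every simple $L\in\cP_n$ is a subobject and a quotient of a twisted tensor power. For $\ell=0$ this is classical. For $\ell>0$, identify $\cP_n$ with the polynomial representations of $GL_N$ of degree $n$, for $N>n$ \cite[\S3]{FS}. Steinberg's theorem \cite[II.3.17]{Jan} gives $L\cong\bigotimes_sL_s\circ I^{(s)}$, where the $L_s$ are simple with $\ell$-restricted highest weights. By the theorem of Clausen and James \cite[\S6.4]{Gr}, each $L_s$ has a nonzero weight space of weight $(1,\dots,1)$. So it is a quotient of a tensor power, and by self-duality also a subobject. The claim follows.

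For (1) we use induction on $i<a$. If $Z^{i-1}=0$ and $L\subset T$ is as above, then $Z^i(L)$ injects into $Z^i(T)=0$. Objects of $\cP_n$ have finite length, so $Z^i=0$. For (2), use descending induction and the surjections $T\to L$.
\end{proof}

\subsection{Polynomial functors of coefficients}
A \emph{flat sheaf} will mean a sheaf of $R$-modules with flat stalks in the cases (a), (b), (d), and any quasi-coherent sheaf in case (c).

\begin{df}\label{ext}
For a flat sheaf $\cA$ on $X$, let $\Gamma^n_X(\cA):=(\pi_*\cA^{\boxtimes n})^{\Sigma_n}$. For $F\in\cP_n$, let $F_X(\cA)$ be the quotient sheaf of
$$\bigoplus_{U=R^N,\ N\ge0}\Gamma^n_X(U^\vee\otimes\cA)\otimes F(U)$$
by the relations $\gamma f\otimes v=\gamma\otimes fv$, for $f\in\Gamma^n\Hom(U,U')$. For a bounded below complex $\cM$ of flat sheaves, let
$$F_X(\cM):=\Tot\,\mathrm N\,F_X(K(\cM)).$$
\end{df}

By the Yoneda lemma, the notation is consistent for $F=\Gamma^n$, and for a point $X$ we recover $F$ and $\LL F$. Writing $\cA(X)$ for global sections, the cross product therefore gives a natural map
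$$\kappa:F(\cA(X))\longrightarrow F_X(\cA)(X^{(n)}).$$

In case (c), the open sets $W^{(n)}$, for $W\subset X$ affine, cover $X^{(n)}$, and $F_X(\cA)(W^{(n)})=F(\cA(W))$. The next two lemmas concern the other three cases. There, replacing $\pi_*\cA^{\boxtimes n}$ by $\cA^{\otimes n}$ in Definition \ref{ext} gives a sheaf $F(\cA)$ on the same space as $\cA$, with stalks $F(\cA_x)$. Likewise we have sheaves $F_\nu(\cA_1,\dots,\cA_r)$. In case (d), points are geometric points.

\begin{lem}\label{stalk}
Let $\nu=(\nu_1,\dots,\nu_r)$ be positive integers with sum $n$. Let $X^r_{\neq}$ be the space of $r$-tuples of distinct points, and let $q_\nu:X^r_{\neq}\to X^{(n)}$ send $(y_i)$ to $\xi=\sum\nu_iy_i$. Then
$$q_\nu^*F_X(\cA)\cong F_\nu(pr_1^*\cA,\dots,pr_r^*\cA).$$
In particular $F_X(\cA)_\xi=F_\nu(\cA_{y_1},\dots,\cA_{y_r})$. The germ of $\kappa$ at $\xi$ is the $\nu$-component of $F(\cA(X))\to F(\bigoplus_i\cA_{y_i})$.
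\end{lem}

\begin{proof}
Every map $\phi:\{1,\dots,n\}\to\{1,\dots,r\}$ with fibres of cardinalities $\nu_i$ defines a lift $(y_i)\mapsto(y_{\phi(1)},\dots,y_{\phi(n)})$ of $q_\nu$ to $X^n$. These lifts are disjoint and exhaust the fibres of $\pi$. Base change for the finite map $\pi$ gives
$$q_\nu^*\pi_*\cA^{\boxtimes n}\cong\bigoplus_\phi\ \bigotimes_{j=1}^npr^*_{\phi(j)}\cA.$$
This is, $\Sigma_n$-equivariantly, the part of multidegree $\nu$ in $(\bigoplus_ipr_i^*\cA)^{\otimes n}$. Apply this to $U^\vee\otimes\cA$, and use that $q_\nu^*$ commutes with $\Sigma_n$-invariants and with colimits. The description of $\kappa$ follows from that of the germs of a cross product.
\end{proof}

\begin{lem}\label{tens}
Let $T=I^{(s_1)}\otimes\dots\otimes I^{(s_r)}\in\cP_n$, and let $\mu:X^r\to X^{(n)}$ be the finite map $(y_j)\mapsto\sum\ell^{s_j}y_j$. There is a natural isomorphism
$$T_X(\cA)\cong\mu_*\big(\cA^{(s_1)}\boxtimes\dots\boxtimes\cA^{(s_r)}\big),$$
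under which $\kappa$ is the cross product.
\end{lem}

\begin{proof}
First let $r=1$. As $I^{(s)}$ is additive, $I^{(s)}_\nu=0$ whenever $\nu$ has at least two positive parts. By Lemma \ref{stalk}, $T_X(\cA)$ is supported on the image of $\mu=q_{(n)}$, and $\mu^*T_X(\cA)=\cA^{(s)}$. Since $\mu$ is finite and injective, the adjunction map $T_X(\cA)\to\mu_*\cA^{(s)}$ is an isomorphism.

Next let $F\in\cP_a$ and $G\in\cP_b$, and let $\alpha:X^{(a)}\times X^{(b)}\to X^{(a+b)}$ be the addition map. The inclusion of the $\Sigma_{a+b}$-invariants into the $\Sigma_a\times\Sigma_b$-invariants is a map $\Gamma_X^{a+b}(\cB)\to\alpha_*(\Gamma^a_X(\cB)\boxtimes\Gamma^b_X(\cB))$. Taking $\cB=U^\vee\otimes\cA$, we obtain
$$(F\otimes G)_X(\cA)\longrightarrow\alpha_*\big(F_X(\cA)\boxtimes G_X(\cA)\big).$$
On stalks this is the decomposition $(F\otimes G)_\nu=\bigoplus_{\nu'+\nu''=\nu}F_{\nu'}\otimes G_{\nu''}$, so it is an isomorphism. Induction on $r$ gives the first assertion. The second can be checked on germs, where it follows from Lemma \ref{stalk}.
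\end{proof}

We record the consequences for complexes. By the local descriptions and Lemma \ref{qis}, in all four cases $F_X(\cM)$ is exact in $F$ and preserves quasi-isomorphisms in $\cM$. It therefore descends to the derived category; for $R=\bZ$ one uses a functorial two-term flat resolution. For bounded $\cM$ it is bounded, uniformly in $F\in\cP_n$. For the tensor power, the Eilenberg--Zilber theorem identifies it $\Sigma_n$-equivariantly with $\pi_*\cM^{\boxtimes n}$.

In the cases (a), (b), (d), the same theorem gives
\begin{equation}\label{TX}
T_X(\cM)\simeq\mu_*\big(\cM^{(s_1)}\boxtimes\dots\boxtimes\cM^{(s_r)}\big).
\end{equation}
The stalk formula shows that $F_X$ commutes with extension by zero along open embeddings and, for $R=\bZ$, with derived reduction modulo a prime.

\begin{lem}\label{cons}
In the cases (b) and (d), $F_X(\cM)$ is constructible.
\end{lem}

\begin{proof}
Choose smooth strata of $X$ on which $\cM$ is locally isomorphic, in the derived category, to a constant bounded complex of finitely generated free modules. By Lemmas \ref{stalk} and \ref{qis}, the complex $q_\nu^*F_X(\cM)=\LL F_\nu(pr_1^*\cM,\dots,pr_r^*\cM)$ has the same property along products of strata, so it is constructible. The images of the maps $q_\nu$ partition $X^{(n)}$ into locally closed subvarieties. Each $q_\nu$ is finite and surjective onto its image, and in case (b) it is a covering map onto it. Constructibility descends along such maps.
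\end{proof}

\subsection{Proof of the K\"unneth formula}
We prove Theorem \ref{abs}(1), beginning with the cases (a), (b), (d). Extending $\cM$ by zero to the one-point compactification, respectively to a projective closure, reduces compact supports to closed supports. In case (a) we may thus assume that $X$ is compact.

Represent $\cM$ by a bounded below complex $\cG$ of flat flabby sheaves, for instance a Godement resolution. Applying $\kappa$ to the terms of $K(\cG)$ gives
$$\kappa_F:\ \LL F(\cG(X))\longrightarrow F_X(\cG)(X^{(n)})\longrightarrow R\Gamma\big(X^{(n)},F_X(\cG)\big).$$
Compute the target by the Godement resolution, which is an exact functor. Then source and target are exact functors of $F$ with values in complexes, and they are bounded below uniformly in $F$. So $Z^i(F):=H^i(\mathrm{Cone}\,\kappa_F)$ is a $\delta$-functor which vanishes for $i\ll0$.

Let $R=\bK$. For a twisted tensor power $T$, Lemma \ref{tens} and the Eilenberg--Zilber theorem identify $\kappa_T$ with the cross product
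$$\bigotimes_jR\Gamma(X,\cM)^{(s_j)}\longrightarrow R\Gamma\big(X^r,\cM^{(s_1)}\boxtimes\dots\boxtimes\cM^{(s_r)}\big).$$
This is an isomorphism, because in our cases cohomology commutes with extension of the coefficient field and satisfies the usual K\"unneth formula; see \cite[Ch.~II]{KS}, \cite[Cor.~2.0.4]{Sch} and \cite[Th.~finitude, 1.11]{De2}. Lemma \ref{dev}(1), applied for every $a$, shows that all $Z^i$ vanish.

Let $R=\bZ$, and let $\ell$ be any prime. The terms of $\cG/\ell$ are flabby, and $(\cG/\ell)(X)=\cG(X)/\ell$. So the derived reduction of $\kappa_F$ modulo $\ell$ is the map just treated, for the field $\bF_\ell$. Hence every prime acts invertibly on $Z^i(F)$. These groups are finitely generated by Lemmas \ref{qis} and \ref{cons}, so they vanish.

In case (c), let $f:Y\to X$ be the disjoint union of a finite affine open cover. Every quasi-coherent $\cA$ embeds into $f_*f^*\cA$. So $\cM$ is represented by a bounded below complex $\cG$ with terms of the form $f_*\cB$, and the terms of $K(\cG)$ have the same form. The maps $f^n$ and $f^{(n)}$ are affine. Thus $(f_*\cB)^{\boxtimes n}=f^n_*\cB^{\boxtimes n}$, and $f^{(n)}_*$ commutes with invariants and colimits. It follows that
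$$F_X(f_*\cB)\cong f^{(n)}_*F_Y(\cB).$$
As $Y^{(n)}$ is affine, this sheaf has no higher cohomology, and $\kappa$ identifies its global sections with $F(\cB(Y))$. Both arrows in the definition of $\kappa_F$ are therefore quasi-isomorphisms. \qed

\begin{rem}
The proof for closed supports applies without change to constructible complexes on locally compact semi-algebraic sets, where the usual K\"unneth formula also holds \cite{Sch}. Theorems \ref{main} and \ref{tw}(2) extend accordingly.
\end{rem}

\subsection{Perverse coefficients}
We prove Theorem \ref{abs}(2). A short exact sequence in $\cP_n$ gives a distinguished triangle, so it suffices to show that every $F_X(\cM)$ is perverse, and torsion-free if $R=\bZ$.

Let $R=\bK$. By Lemma \ref{cons}, we have a $\delta$-functor $Z^i(F):={}^p\mathcal H^i(F_X(\cM))$. It vanishes for $|i|\gg0$, because the complexes $F_X(\cM)$ are uniformly bounded. Extension of scalars, external products and finite direct images preserve perverse sheaves over a field \cite[\S4]{BBD}. So \eqref{TX} shows that $Z^i(T)=0$ for all $i\ne0$ and all twisted tensor powers $T$. Now apply both parts of Lemma \ref{dev} with $a=0$.

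For $R=\bZ$ we use the following observation:
\begin{itemize}
\item[$(*)$] If $C$ has finitely generated cohomology groups, and $H^i(C\otimes^L\bF_\ell)=0$ for all primes $\ell$, then $H^i(C)=0$.
\end{itemize}
Indeed, $H^i(C)/\ell$ injects into $H^i(C\otimes^L\bF_\ell)$. Applying $(*)$ to stalks and costalks, we see that a constructible complex is perverse if all its reductions are. It is then torsion-free, since the cone of multiplication by each prime is perverse. Conversely, all reductions of a torsion-free perverse sheaf are perverse. As $F_X$ commutes with reduction, the case of fields implies the case of $\bZ$. \qed

\section{Concrete identities, examples and applications}

We now deduce Theorems \ref{main}, \ref{tw} and \ref{ih}, and then discuss special cases.

\subsection{From the K\"unneth formula to generating series}\label{pf}
Let $R=\bK$ and $\ell>0$. For $f=\sum_{n\ge1}\sum_jc_{j,n}z^jt^n\in t\,\bZ[z^{\pm1}][[t]]$, put
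$$\Exp(f):=\prod_{j,n}(1-z^jt^n)^{-c_{j,n}}=\exp\Big(\sum_{r\ge1}\frac{f(z^r,t^r)}{r}\Big).$$
We use two classical results. The first is the d\'ecalage formula of Bousfield and Quillen \cite[I.4.3.2]{Il}. Over $\bK$ or $\bZ$, and for $C$ in degrees $\le0$, it says that
\begin{equation}\label{dec}
L_j\Lambda^n(C)\cong L_{j+n}\Sym^n(C[1]),\qquad L_j\Gamma^n(C)\cong L_{j+2n}\Sym^n(C[2]).
\end{equation}
The second is the calculation of Cartan, Nakaoka and Milgram \cite{Ca,Na,Mi}; see also \cite{BMT}. For $m\ge0$,
\begin{equation}\label{cartan}
\sum_{n,j}\dim L_j\Sym^n(\bK[m])\,(-z)^j\,t^n=\Exp\big(g_m(z,t)\big).
\end{equation}
The case $m=0$ is trivial. For $m\ge1$, the translation from the topological statement is as follows. By \cite{Do},
\begin{equation}\label{dold}
L_j\Sym^n(R[m])\cong H_j\big((S^m)^{(n)},(S^m)^{(n-1)};R\big),
\end{equation}
and this is the part of weight $n$ in the homology of the Eilenberg--Mac\,Lane space $K(\bZ,m)$. The mod $\ell$ cohomology of that space has a basis of monomials in the fundamental class $\iota$, of weight $1$, and the classes $\beta^{\epsilon_1}P^{i_1}\cdots\beta^{\epsilon_s}P^{i_s}\iota$ for $m$-admissible $J$, of weight $\ell^s$. Classes of odd degree occur with exponent at most one. For $\ell=2$ one reads $\beta^\epsilon P^i=Sq^{2i+\epsilon}$; our list then consists of the usual polynomial generators, together with the squares of those of odd degree.

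The corresponding series for $Q$ could also be obtained by Cartan's methods. Here is a short derivation from \eqref{cartan}.

\begin{prop}\label{Q}
For $m\ge1$,
$$\sum_{n,j}\dim L_jQ^n(\bK[m])\,(-z)^j\,t^n=\Exp\big(g_m(z,t)+g_{m+1}(z,t^\ell)\big).$$
\end{prop}

\begin{proof}
The map $\Nm$ sends a monomial with exponents $a_i$ to $\prod a_i!$ times the corresponding orbit sum. Hence $Q(U)=\bigoplus_nQ^n(U)$ is the quotient of $\Sym(U)$ by the ideal of $\ell$-th powers. That is, $Q(U)=\Sym(U)\otimes_{\Sym(U^{(1)})}\bK$, where $\Sym(U)$ is a free module over $\Sym(U^{(1)})$ via the Frobenius map $\phi:U^{(1)}\to\Sym^\ell(U)$.

Take for $U$ the simplicial vector space $K(\bK[m])$, and put $A=\Sym(U)$ and $W=U^{(1)}\cong U$. The cone of the identity gives an inclusion $W\subset W'$, with $W'$ contractible and $W'/W\cong K(\bK[m+1])$. Give $W'$ weight $\ell$, and consider the weight-graded simplicial algebra
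$$B:=A\otimes_{\Sym(W)}\Sym(W').$$
The augmentation $\Sym(W')\to\bK$ is a homotopy equivalence. It induces a weak equivalence $B\to Q(U)$. Indeed, by freeness both sides are computed by two-sided bar constructions, and each map $A\otimes\Sym(W)^{\otimes q}\otimes\Sym(W')\to A\otimes\Sym(W)^{\otimes q}$ is a weak equivalence.

On the other hand, \eqref{cartan} shows that $L_m\Sym^\ell(\bK[m])=0$, since $m\ge1$. So $\phi$ is null-homotopic, and it extends to a linear map $h:W'\to\Sym^\ell(U)$. The algebra $B$ is the quotient of $A\otimes\Sym(W')$ by the ideal generated by the elements $w-\phi(w)$, $w\in W$. The $A$-algebra automorphism $w'\mapsto w'+h(w')$ preserves weights, and carries this ideal to the ideal generated by $W$. Thus $B\cong A\otimes\Sym(W'/W)$, and the claim follows from \eqref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a complex $C$ with finite dimensional cohomology, let $P(C)$ be its Poincar\'e polynomial in $-z$, and put
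$$Z^E(C;t):=\sum_nP(\LL E^n(C))\,(\varepsilon t)^n.$$
Each of our four functors satisfies $E(A\oplus A')\cong E(A)\otimes E(A')$. By the Eilenberg--Zilber theorem and Lemma \ref{qis}, for $C=R\Gamma_{(c)}(X,\cM)$ we get
$$Z^E(C;t)=\prod_kZ^E(\bK[-k];t)^{b^k_{(c)}(X,\cM)}.$$

We claim that $Z^E(\bK[-k];t)=\Exp(\theta^E_k)$. Let $k=-m\le0$ and $w=z^{-1}$, so that homological degree $j$ contributes $(-w)^j$. By \eqref{cartan} and \eqref{dec}, the series for $\Sym$, $\Lambda$ and $\Gamma$ are obtained by applying $\Exp$ to
$$g_m(w,t),\qquad g_{m+1}(w,t/w),\qquad g_{m+2}(w,t/w^2),$$
respectively. For $Q$ we use Proposition \ref{Q} if $m\ge1$; if $m=0$, the series is $(1-t^\ell)/(1-t)=\Exp(t-t^\ell)$. These values agree with the definition of $\theta^E_{-m}$. The case $k>0$ follows from $\LL F(C^\vee)\cong\LL F^\#(C)^\vee$. This proves the claim, and expanding $\Exp$ gives
$$Z^E(C;t)=\exp\Big(\sum_{r\ge1}\Psi^E_r(X,\cM)\,\frac{t^r}{r}\Big).$$

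The part of weight $\nu$ in $E^n(U\otimes-)$ is $\bigotimes_iE^{\nu_i}$. By Theorem \ref{abs}(1) and the Eilenberg--Zilber theorem,
$$\ch(E^n;X,\cM)=\sum_{|\nu|=n}x^\nu\prod_iP(\LL E^{\nu_i}(C)).$$
So the left side of \eqref{new} is $\prod_iZ^E(C;x_it)$, which is the right side.
\end{proof}

\subsection{Schur objects and intersection complexes}

\begin{proof}[Proof of Theorem \ref{tw}]
(1) Let $T=V\otimes(-)^{\otimes n}$, so that $T_X(\cM)\simeq V\otimes\pi_*\cM^{\boxtimes n}$ equivariantly. Factor $\Nm$ as $T\xrightarrow{e}S_V\xrightarrow{i}T$. The kernel of $e$ lies in $\cP_n$, so $e$ induces an epimorphism of perverse sheaves by Theorem \ref{abs}(2). If $R=\bK$, the same theorem shows that $i$ induces a monomorphism. This is also true if $R=\bZ$, because $e\circ i=n!$ and $(S_V)_X(\cM)$ is torsion-free. So $(S_V)_X(\cM)$ is the image of $\Nm$. Its cohomology is given by Theorem \ref{abs}(1).

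(2) Put $\Psi_\lambda=\prod_r\Psi^Q_r(X,\cM)^{k_r}$. We first show that
\begin{equation}\label{young}
P_{(c)}\big(X^{(n)},(S_V)_X(\cM)\big)=\sum_\lambda z_\lambda^{-1}\chi_\lambda(V)\,\Psi_\lambda.
\end{equation}
Both sides are additive for direct sums, so we may take $V=V_\nu$. The image of the norm on an induced module is the image of the norm of the subgroup, whence $S_{V_\nu}\cong\bigotimes_iQ^{\nu_i}$. So the left side of \eqref{young} is the coefficient of $x^\nu$ in $\ch(Q^n;X,\cM)$. By Theorem \ref{main}, this character equals $\sum_\lambda z_\lambda^{-1}p_\lambda\Psi_\lambda$. Since $p_\lambda=\sum_\nu\chi_\lambda(V_\nu)x^\nu$, we obtain \eqref{young}.

The part of weight $\nu$ in $S_V(U\otimes-)$ is $S_{V\otimes V_\nu}$. By Mackey's formula, $V\otimes V_\nu$ is a Young module with character $\chi(V)\chi(V_\nu)$. Apply \eqref{young} to it, multiply by $x^\nu$, and sum over $\nu$.
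\end{proof}

\begin{proof}[Proof of Theorem \ref{ih}]
We first recall why $IC_X^{\boxtimes n}\cong IC_{X^n}$, also over $\bZ$. At a point of a stratum $S$ with $\dim S<d$, the stalk of $IC_X$ lies in degrees $<-\dim S$, and the costalk lies in degrees $>\dim S$. On the open strata they are $R[d]$ and $R[-d]$. The stalks and costalks of an external product are the derived tensor products of those of the factors. Over a field or over $\bZ$, the derived tensor product of complexes in degrees $>a$ and $>b$ lies in degrees $>a+b$, and likewise for upper bounds. So $IC_X^{\boxtimes n}$ satisfies the conditions characterizing $IC_{X^n}$.

The functor $\pi_*$ is t-exact and commutes with both extensions from an open subset, hence with intermediate extension. It follows that
$$\mathcal T:=V\otimes\sgn^d\otimes\pi_*IC_X^{\boxtimes n}$$
is the intermediate extension of $\mathcal T|_\Omega$. Equivalently, it has no nonzero subobject or quotient supported outside $\Omega$ \cite[1.4.25]{BBD}.

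For $R=\bZ$ the sheaf $IC_X$ is torsion-free, since the kernel of multiplication by a prime is a subobject supported on the singular locus. So Theorem \ref{tw}(1) applies, and $S_{V\otimes\sgn^d}(IC_X)$ is both a subobject and a quotient of $\mathcal T$. It is therefore an intermediate extension as well. Over $\Omega$, the Koszul sign in $R[d]^{\otimes n}$ cancels $\sgn^d$, so $\mathcal T|_\Omega=V\otimes\pi_*R[nd]$ equivariantly. The stalks are induced from the trivial subgroup, and so the image of $\Nm$ is the sheaf of invariants. This is the local system defined by $V$, shifted by $nd$, which proves the first assertion.

We have $S_{\sgn}\cong\Lambda^n$. The Schur functor of the trivial representation is $Q^n$ over $\bK$, and is isomorphic to $\Sym^n$ over $\bZ$. So (2) follows from Theorem \ref{tw}(1). For (1), set all $p_r=1$ in \eqref{new} and replace $t$ by $z^dt$; note that $(\varepsilon z^d)^n=(-z)^{nd}$ accounts for the shift by $nd$.

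Finally, the direct image of $IC_{X^n/G}$ under the finite map $X^n/G\to X^{(n)}$ is $IC_{X^{(n)}}(\Ind_G^{\Sigma_n}R)$. A bounded complex of $R$-modules is determined up to quasi-isomorphism by its cohomology. So (3) also follows from Theorem \ref{tw}(1).
\end{proof}

\subsection{Examples}\label{ex}
We specialize in turn the variables $p_r$, the coefficient, the space and the representation.

\medskip
\noindent (i) Set $p_r=0$ for $\ell\mid r$ in \eqref{new}, with $E=Q$. All correction terms disappear. What remains is the series of Brauer characters of the modules $H^*_{(c)}(X^n,\cM^{\boxtimes n})\cong H^*_{(c)}(X,\cM)^{\otimes n}$. This part of the theorem already follows from \eqref{old}, since these modules lift to characteristic zero.

\medskip
\noindent (ii) Take $E=\Gamma$ and all $p_r=1$. For the constant sheaf we recover the modular Betti numbers of $X^{(n)}$ found in \cite{Mi}. For a projective variety over a field of characteristic $\ell$ we get
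$$\sum_{n,i}h^i(X^{(n)},\mathcal O)\,(-z)^i\,t^n=\Exp\Big(\sum_kh^k(X,\mathcal O)\,g_k(z,t)\Big).$$

\medskip
\noindent (iii) Let $X=\bC^d$. As $X^{(n)}$ is a cone, \eqref{ihf} computes the stalk of its intersection complex at the origin. For $d=2$ we need
$$g_2=z^2t,\qquad g_3=-z^3t+\sum_{s\ge1}\big(z^{2\ell^s+2}-z^{2\ell^s+1}\big)t^{\ell^s},$$
and, with $u=-z$, we obtain
$$\sum_{n,i}\dim IH^i\big((\bC^2)^{(n)};\bF_\ell\big)\,u^it^n=\frac1{1-t}\cdot\frac{\prod_{s\ge0}\big(1+u^{2\ell^s(\ell-1)-1}\,t^{\ell^{s+1}}\big)}{\prod_{s\ge1}\big(1-u^{2\ell^s(\ell-1)-2}\,t^{\ell^{s+1}}\big)}.$$
In characteristic zero only the first factor is present. For $n=\ell=2$ the coefficient of $t^n$ is $1+u$, which is the truncation of $H^*(\mathbb{RP}^3;\bF_2)$ below degree $2$. For $n=\ell=3$ it is $1+u^3$, which is the truncation of $H^*(S^7/\Sigma_3;\bF_3)$ below degree $4$.

\medskip
\noindent (iv) Again let $X=\bC^d$. The complement of $\Omega$ has complex codimension $d$, and $\pi^{-1}(\Omega)$ is $(2d-2)$-connected with a free $\Sigma_n$-action. Hence
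$$IH^i\big((\bC^d)^{(n)},V\big)\cong H^i(\Omega,V)\cong H^i(\Sigma_n,V)\qquad\text{for }i<d.$$
For $n=\ell=2$, the regular module and the trivial module of dimension two have the same Brauer character, but different groups $IH^0$. So Theorem \ref{tw}(2) has no extension to all $V$ in terms of Brauer characters. Taking $V=\Ind_G^{\Sigma_n}\bK$ and $d\to\infty$ shows that a formula for all $V$ would compute $H^*(G,\bK)$ for every finite group $G$.

\subsection{Further applications: integer coefficients}
Theorem \ref{ih}(2) is effective. The complex $C$ is a sum of shifted cyclic groups. Each summand, or its dual, has a free model in degrees $\le0$. By the exponential property, duality and \eqref{dec}, the groups $IH^*_{(c)}(X^{(n)};\bZ)$ are therefore obtained by the K\"unneth formula from the groups $L_j\Sym^a(G[m])$, with $G$ cyclic and $m\ge0$. For $m=0$ and $a\ge1$ one has $\LL\Sym^a(G)\simeq G$. For $m\ge1$ they are the homology groups of symmetric products of Moore spaces, relative to the preceding symmetric product, and are computed in \cite{Ca,Mi}. For example, \eqref{dec} and \eqref{dold} give:

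\begin{cor}
Let $m$ be the even number in $\{d,d+1\}$. Then
$$IH^i\big((\bC^d)^{(n)};\bZ\big)\cong H_{nm-i}\big((S^m)^{(n)},(S^m)^{(n-1)};\bZ\big).$$
\end{cor}

Integral intersection complexes are usually not self-dual, as $(\bC^2)^{(2)}$ already shows. Symmetric products in odd dimensions are an exception.

\begin{cor}
Let $X$ be a smooth complex quasi-projective variety of pure odd dimension. For all $n$ and all primes $\ell$,
$$IC_{X^{(n)}}(\bZ)\otimes^L\bF_\ell\cong IC_{X^{(n)}}(\bF_\ell),$$
and $IC_{X^{(n)}}(\bZ)$ is Verdier self-dual. In particular, the intersection cohomology of $X^{(n)}$ satisfies Poincar\'e duality over $\bZ$.
\end{cor}

\begin{proof}
By Theorem \ref{ih}, both sides of the first formula are $\Lambda^n_X(\bF_\ell[d])$. So every reduction of the Verdier dual of $IC_{X^{(n)}}(\bZ)$ is $IC_{X^{(n)}}(\bF_\ell)$. By $(*)$, this dual satisfies the stalk and costalk conditions of an intersection complex. Its restriction to $\Omega$ is $\bZ[nd]$, so it is $IC_{X^{(n)}}(\bZ)$.
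\end{proof}

\begin{thebibliography}{MSS}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BM]{BM} T. Braden, C. Mautner, \emph{Perverse sheaves on symmetric products of the plane}, arXiv:2208.14351.

\bibitem[BMT]{BMT} L. Breen, R. Mikhailov, A. Touz\'e, \emph{Derived functors of the divided power functors}, Geom. Topol. 20 (2016); arXiv:1312.5676.

\bibitem[Ca]{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac\,Lane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem[De1]{De} P. Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[De2]{De2} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Do]{Do} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958), 54--80.

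\bibitem[DP]{DP} A. Dold, D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem[FS]{FS} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[Gr]{Gr} J. A. Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Jam]{Ja} G. D. James, \emph{Trivial source modules for symmetric groups}, Arch. Math. 41 (1983), 294--300.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KaS]{KaS} M. Kapranov, V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

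\bibitem[Mac]{Mac} I. G. Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

\bibitem[MSS]{MSS} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Symmetric products of mixed Hodge modules}, J. Math. Pures Appl. 96 (2011); arXiv:1008.5345.

\bibitem[MS]{MS} L. Maxim, J. Sch\"urmann, \emph{Plethysm and cohomology representations of external and symmetric products}, arXiv:1602.06546.

\bibitem[Mi]{Mi} R. J. Milgram, \emph{The homology of symmetric products}, Trans. Amer. Math. Soc. 138 (1969), 251--265.

\bibitem[Na]{Na} M. Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A 9 (1958), 1--18.

\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
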